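\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ha}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Trace inequalities for measures]{Sharp trace inequalities for fractional Laplacians and general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract:}
For $d\ge3$, the sharp trace inequality of Einav and Loss holds with the same constant when the $d$-dimensional plane is replaced by any measure of no larger conformal volume. Planes and spheres give the only cases of equality. For integers $d\ge 3$ this determines the best constant in Adams' trace inequality for potentials of $L^2$ functions. For $d=1,2$ the inequality is obtained up to a factor smaller than $1.12$.

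\section{Introduction}

For $0<\alpha<n/2$ let $D_\alpha(\R^n)$ be the completion of $\mathcal S(\R^n)$ in the norm given by $\|f\|_{D_\alpha}^2=(f,(-\Delta)^\alpha f)$. Throughout, $d$ is a number with $n-2\alpha<d\le n$, and
\[
a=\frac n2-\alpha ,\qquad q=\frac da=\frac{2d}{n-2\alpha}.
\]
Einav and Loss \cite{EL} proved that the trace of $f$ on a plane of dimension $d$ satisfies
\begin{equation}\label{EL}
\|f\|^2_{L^q(\R^d)}\le C_{d,\alpha,n}\|f\|_{D_\alpha}^2
\end{equation}
with the sharp constant
\[
C_{d,\alpha,n}=2^{-2\alpha}\pi^{-\alpha}\,\frac{\Gamma(a)\,\Gamma(d/2-a)}{\Gamma(\alpha)\,\Gamma(d-a)}\left\{\frac{\Gamma(d)}{\Gamma(d/2)}\right\}^{1-2a/d},
\]
and they found all optimizers. The case $\alpha=1$, $d=n-1$ is the inequality of Escobar \cite{Es} and Beckner \cite{Be}. The proof in \cite{EL} integrates out the normal frequencies and then applies Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Li} on the plane.

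Later work has treated traces on round spheres \cite{Be2,BMS}, analogues on the Heisenberg group \cite{YY}, and the stability of \eqref{EL} \cite{ZZZ}. In all these results the trace is taken on a highly symmetric set.

Without the sharp constant no symmetry is needed. By a theorem of Adams \cite{Ad}, $D_\alpha(\R^n)$ embeds into $L^q(\mu)$ if and only if
\begin{equation}\label{growth}
\mu(B(x,t))\le \Theta\,\omega_d\,t^d\qquad(x\in\R^n,\ t>0)
\end{equation}
for some $\Theta$, where $\omega_d=\pi^{d/2}/\Gamma(d/2+1)$. See \cite{BRT} for a recent proof and an extension to orthonormal systems. In the limiting case of exponential integrability, the sharp exponent for such measures is known \cite{Ci,FM,RS}. As far as we know, the best constant in Adams' inequality itself has not been determined for $d<n$.

We show that for $d\ge3$ it is the constant in \eqref{EL}. In fact a weaker and conformally invariant normalization of $\mu$ suffices. Put $|\Sp^d|=2^d\pi^{d/2}\Gamma(d/2)/\Gamma(d)$ and
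\[
V(\mu)=\frac1{|\Sp^d|}\ \sup_{x_0\in\R^n,\ t>0}\ \int_{\R^n}\left(\frac{2t}{t^2+|y-x_0|^2}\right)^d\dd\mu(y).
\]
If $\mu$ is the surface measure of a $d$-dimensional submanifold, then $|\Sp^d|V(\mu)$ is the conformal volume of the embedding in the sense of Li and Yau \cite{LY}. Planes and spheres have $V=1$. Integration over level sets shows that \eqref{growth} implies $V(\mu)\le\Theta$. Conversely, $\mu(B(x,t))\le|\Sp^d|V(\mu)t^d$. Thus $V(\mu)$ is finite exactly when a trace inequality holds.

\begin{theorem}[Sobolev trace inequality for measures]\label{main}
Let $0<\alpha<n/2$ and let $d\ge3$ be a real number with $n-2\alpha<d\le n$. Let $\mu$ be a Borel measure on $\R^n$ with $0<V(\mu)<\infty$. Then restriction extends from $\mathcal S(\R^n)$ to a bounded operator $D_\alpha(\R^n)\to L^q(\mu)$, and
\begin{equation}\label{mainineq}
\|f\|_{L^q(\mu)}^2\le C_{d,\alpha,n}\,V(\mu)^{2/q}\,\|f\|_{D_\alpha}^2 .
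\end{equation}
Equality holds for $f\ne0$ if and only if $d$ is an integer, $\mu$ is a multiple of the surface measure of a $d$-dimensional plane or round sphere, and $f$ is proportional to
\begin{equation}\label{opt}
\int\frac{\dd\mu(y)}{|x-y|^{n-2\alpha}\,(t^2+|y-x_0|^2)^{d-a}}
\end{equation}
for some $x_0\in\R^n$ and $t>0$.
\end{theorem}

For a plane this is the theorem of \cite{EL}, with its optimizers. In general $\mu$ may be carried by a curved, singular or fractal set, and it need not be doubling.

\begin{corollary}[Sharp form of Adams' inequality]
For $\alpha$ and $d$ as in Theorem \ref{main}, every $\mu$ satisfying \eqref{growth} obeys
\[
\|f\|_{L^q(\mu)}^2\le C_{d,\alpha,n}\,\Theta^{2/q}\,\|f\|_{D_\alpha}^2 .
\]
If $d$ is an integer the constant is best possible, and it is attained only when $\mu$ is $\Theta$ times the surface measure of a plane.
\end{corollary}

Indeed, $V(\mu)\le\Theta$, and $\Theta$ times the surface measure of a sphere violates \eqref{growth} because $|\Sp^d|>\omega_d$. By the monotonicity formula, the corollary applies to every properly immersed minimal submanifold without boundary, with $\Theta$ its density at infinity. We make no claim of optimality when $d$ is not an integer.

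We expect \eqref{mainineq} to hold for $d=1$ and $d=2$ as well, but we have not proved this. In these two cases we lose a small explicit factor.

\begin{theorem}[Dimensions one and two]\label{low}
Let $d\in\{1,2\}$ and $0<n-2\alpha<d\le n$. Then \eqref{mainineq} holds with its right side multiplied by
\[
\frac{\Gamma(d/2)\,\Gamma(d+1-a)}{2^{1-a}\,\Gamma(d)\,\Gamma(d/2+1-a)} .
\]
This factor is less than $1.12$ for $d=1$ and less than $1.07$ for $d=2$.
\end{theorem}

Neither rearrangement nor spherical harmonics are available for a general measure. We start from the idea of Frank and Lieb \cite{FL}, which goes back to Hersch \cite{He}: move the center of mass of an optimizer to the origin and insert the coordinate functions into the second variation. Case and Mengesha \cite{CM} recently used this idea on submanifolds to prove the sharp $L^2$ Michael--Simon inequality, which involves the intrinsic gradient and the mean curvature.

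In our problem the second variation reduces the exponent $a$ to $a-1$. This settles the case of integer $a$. The main work lies in the range $0<a<1$, on which all other cases depend. There we expand the Riesz kernel, with positive coefficients, in kernels $\varphi_s$ that are not homogeneous. For each of them we prove a sharp inequality, by descending from $s+1$ to $s$. Lieb's inequality is not used.

\section{Proof of Theorem \ref{main}}

We work in $\R^{n+2}$ with the form $\ip XY=X_0Y_0-\vec X\cdot\vec Y$. Let
\[
\mathcal C=\{X\neq0:|\vec X|\le X_0\},\qquad \Ha=\{z\in\mathcal C:\ip zz=1\}.
\]
For a Borel measure $P$ on $\mathcal C$ put
\[
v(P)=\sup_{z\in\Ha}\int\ip Xz^{-d}\dd P(X).
\]
For $\varepsilon\ge0$ let $\A_\varepsilon$ be the set of measures $P$ that have mass at most one, are carried by $\{(1+\varepsilon)|\vec X|\le X_0\}$, and satisfy $v(P)\le(1+\varepsilon)^{-d}$. The symbol $\E$ denotes integration against $P$ in each of the variables $X,Y$, and $w=\ip XY$. For a function $\varphi$ of $w$ we write
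\[
\En_P(\varphi)=\E\,\varphi(w),\qquad U\varphi(X)=\int\varphi(\ip XY)\dd P(Y).
\]

Let $\sigma(\varphi)$ be the mean of $\varphi$ for the probability density on $(0,2)$ proportional to $(w(2-w))^{d/2-1}$. If $d$ is an integer, then $\sigma(\varphi)=\En_P(\varphi)$ for the uniform measure $P$ on $\{1\}\times\Sp^d$. Beta integrals give $\sigma(w)=1$ and, for $a<d/2$ and $u\ge0$,
\begin{equation}\label{sigma}
c_a:=\sigma(w^{-a})=\frac{2^{-a}\,\Gamma(d)\,\Gamma(d/2-a)}{\Gamma(d/2)\,\Gamma(d-a)},\qquad
\sigma\big((1+uw)^{-d}\big)=(1+2u)^{-d/2}.
\end{equation}
In particular $c_a/c_{a-1}=(d-a)/(d-2a)$. We shall also use
\begin{equation}\label{mellin}
\int_0^\infty u^{b-1}(1+uw)^{-d}\dd u=B(b,d-b)\,w^{-b}\qquad(0<b<d).
\end{equation}
The next theorem is the dual form of Theorems \ref{main} and \ref{low}.

\begin{theorem}[Hardy--Littlewood--Sobolev inequality on the cone]\label{cone}
Let $d\ge1$, $0<a<d/2$ and $P\in\A_0$.

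{\rm(i)} If $d\ge3$, then $\En_P(w^{-a})\le c_a$. If $P$ is carried by null vectors and equality holds, then $d$ is an integer and $P$ is a Lorentz image of the uniform measure on $\{1\}\times\Sp^d$.

{\rm(ii)} If $a<1$, then $\En_P(w^{-a})\le c_a/c_{a-1}$.
\end{theorem}

The map $X\mapsto(1+\varepsilon)((1+\varepsilon)X_0,\vec X)$ sends $\A_0$ into $\A_\varepsilon$. By Fatou's lemma, a bound for $\En_P(\varphi)$ that holds on every $\A_\varepsilon$ with $\varepsilon>0$ therefore holds on $\A_0$, provided $\varphi$ is positive, continuous and decreasing. For $P\in\A_\varepsilon$ and $P$-almost all $X,Y$ we have
\begin{equation}\label{compare}
\gamma X_0Y_0\le w\le2X_0Y_0,\qquad \gamma=1-(1+\varepsilon)^{-2}.
\end{equation}

The basic operation is a rescaling. Given a positive function $F$, let $P^F$ be the image of $F^dP$ under $X\mapsto F(X)X$. Then $v(P^F)=v(P)$, so $P^F\in\A_\varepsilon$ whenever $P\in\A_\varepsilon$ and $\E F^d\le1$. Moreover,
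\begin{equation}\label{rescale}
\En_{P^F}(\varphi)=\E\,R^d\varphi(Rw),\qquad R=F(X)F(Y).
\end{equation}
With $\D=d+w\,\partial_w$, the $j$-th derivative of $R^d\varphi(Rw)$ with respect to $\log R$ is $R^d(\D^j\varphi)(Rw)$. Call $\varphi\in C^2(0,\infty)$ \emph{regular}, with exponent $b\in(0,d)$, if $0<\D^j\varphi\le Cw^{-b}$ for $j=0,1,2$.

For $z\in\Ha$ write
\[
\rho(X)=\ip Xz^{-1},\qquad \rho(X)X=z+\xi(X).
\]
Then $\xi(X)$ lies in the unit ball of the Euclidean space $z^\perp$. Indicating arguments by subscripts, we have for $P\in\A_0$
\begin{equation}\label{frame}
\rho_X\rho_Y\,w=1-\xi_X\cdot\xi_Y,\qquad \E\rho^d\le1 .
\end{equation}

\begin{lemma}[Optimizers]\label{var}
Let $\varphi$ be regular with exponent $b$. If $\varepsilon>0$, then $\En_P(\varphi)$ has a maximizer in $\A_\varepsilon$, and $\En_P(w^{-b})<\infty$ on $\A_\varepsilon$.

Let $\varepsilon\ge0$ and let $P$ be a maximizer in $\A_\varepsilon$ with $\En_P(w^{-b})<\infty$. Then $P$ is a probability measure, and there is a constant $A>0$ such that, $P$-almost everywhere,
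\begin{equation}\label{first}
U\D\varphi=A,\qquad U\D^2\varphi\le dA .
\end{equation}
If $\eta$ is a measurable function bounded between two positive constants, then there is $z\in\Ha$ such that $\E\,\eta\xi=0$ and
\begin{equation}\label{second}
\E\big[\eta_X\eta_Y\,\D^2\varphi\big]+\E\big[\eta^2(U\D^2\varphi-dA)\big]
\le\E\big[\eta_X\rho_X\,\eta_Y\rho_Y\,w\,\D^2\varphi\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. The set $\A_\varepsilon$ is vaguely compact. By \eqref{compare} and $\E X_0^{-d}\le1$, the quantity $\En_P(w^{-b})$ is bounded on $\A_\varepsilon$, and the region $X_0\notin[1/L,L]$ contributes at most $C(L^{b-d}+L^{-b})$ to it. Hence $\En_P(\varphi)$ is vaguely continuous, and a maximizer exists.

Now let $P$ be a maximizer. Since $\D\varphi>0$, rescaling by a constant $F>1$ increases $\En_P(\varphi)$. So $P$ has mass one. Let $h$ be bounded with $\E h=0$, and take $F=(1+th)^{1/d}$ in \eqref{rescale}. The first derivative at $t=0$ vanishes, which gives $U\D\varphi=A$. The second derivative gives
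\begin{equation}\label{hess}
\E\big[h_Xh_Y\,\D^2\varphi\big]+\E\big[h^2(U\D^2\varphi-dA)\big]\le0 .
\end{equation}
For an arbitrary bounded $h$ we may instead use the average of the two measures $P^F$ with $F=(1\pm th)^{1/d}$. This gives \eqref{hess} without its first term, and hence $U\D^2\varphi\le dA$.

We take $z$ to be a minimum point on $\Ha$ of $\E\,\eta\log(\ip Xz/X_0)$, that is, a conformal barycenter \cite{DE}. To see that it exists, note that $P$ charges no null ray, because $\En_P(w^{-b})<\infty$. So there is $\delta\in(0,1)$ such that, for each unit vector $e$, the set $\{|\vec X/X_0-e|<\delta\}$ carries at most a quarter of the measure $\eta P$. Take $e=\vec z/|\vec z\,|$. The ratio $\ip Xz/X_0$ is at least $1/(2z_0)$ on this set and at least $\delta^2z_0/2$ off it. Thus the function to be minimized tends to infinity with $z_0$.

At the minimum we have $\E\,\eta\xi=0$. Insert the components of $\eta\xi$ into \eqref{hess} and sum. In the second term $|\xi|^2$ may be replaced by $1$, since $U\D^2\varphi\le dA$. Now \eqref{frame} gives \eqref{second}.
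\end{proof}

For $s>0$ define the positive decreasing kernels
\[
\chi_s(w)=\int_0^\infty(1+2u)^{-s}(1+uw)^{-d}\dd u,\qquad
\varphi_s(w)=\int_0^1t^{d-1}\chi_s(tw)\dd t ,
\]
so that $\D\varphi_s=\chi_s$.

\begin{lemma}[The kernels]\label{kernels}
Let $d\ge3$, $s>0$ and $k=d-2+s$. Then $\varphi_s$ is regular, $\sigma(\chi_s)=1/(k+s)$, and
\begin{gather}
\D\chi_s=(k+1)\chi_s-s\chi_{s+1},\qquad \chi_s=(k+1)\varphi_s-s\varphi_{s+1},\label{K1}\\
w\,\D\chi_s=1-2s\chi_{s+1},\label{K2}\\
\chi_{s+1}\le\frac{k+1}{k+3}\,\chi_s+\frac1{2(k+2)(k+3)} .\label{K3}
\end{gather}
For $0<a<1$ there are numbers $\pi_j>0$ such that
\begin{equation}\label{K4}
w^{-a}=\sum_{j\ge0}\pi_j\,\varphi_{1-a+j}(w).
\end{equation}
For $s\ge4$, with $\beta_s=d/(4(d+1)(s-1)(s-2))$,
\begin{equation}\label{K5}
0\le\varphi_s(w)-\varphi_s(0)+\beta_sw\le C_d\,w^2s^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
The function $e=(1+uw)^{-d}$ satisfies $w\partial_we=u\partial_ue$ and $w\D e=-\partial_ue$. Integration by parts in $u$ gives the first identity in \eqref{K1}, and \eqref{K2}. The second identity in \eqref{K1} follows from the first on inverting $\D$.

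Since $0<\chi_{s+1}\le\chi_s$, we have $(d-1)\chi_s\le\D\chi_s\le(k+1)\chi_s$. By \eqref{mellin}, $\chi_s\le Cw^{-b}$ if $\max(0,1-s)<b<1$. Thus $\varphi_s$ is regular. The value of $\sigma(\chi_s)$ comes from \eqref{sigma}.

The substitution $2u=t/(1-t)$ gives
\[
\chi_s=\frac12\int_0^1(1-t)^kG(t)\dd t,\qquad G(t)=(1-t+tw/2)^{-d}.
\]
Hence, with $t_0=2/(k+3)$,
\[
\frac{k+1}{k+3}\chi_s-\chi_{s+1}=\frac12\int_0^1(1-t)^k(t-t_0)G(t)\dd t .
\]
As $G$ is convex, the integral does not increase when $G$ is replaced by the affine function that agrees with it at $0$ and $t_0$. Now $G(0)=1$, and
\[
\int_0^1(1-t)^k(t-t_0)\,t\dd t=0,\qquad \int_0^1(1-t)^k(t-t_0)\dd t=-\frac1{(k+2)(k+3)} .
\]
This proves \eqref{K3}.

With $y=(1+2u)^{-1}$ we have $(2u)^{a-1}=y^{1-a}(1-y)^{a-1}$. The binomial series of $(1-y)^{a-1}$ has positive coefficients. Insert it into \eqref{mellin} and invert $\D$ to obtain \eqref{K4}. Finally, \eqref{K5} follows by integrating
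\[
0\le(1+uw)^{-d}-1+duw\le \tfrac12d(d+1)u^2w^2 .\qedhere
\]
\end{proof}

\begin{theorem}[Sharp inequality for $\varphi_s$]\label{phis}
Let $d\ge3$ and $s>0$. Then $\En_P(\varphi_s)\le\sigma(\varphi_s)$ for every $P\in\A_0$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$, and call $s$ \emph{good} if the inequality holds on $\A_\varepsilon$. It suffices to show that all large $s$ are good, and that $s$ is good whenever $s+1$ is.

\smallskip
\emph{Step 1: large $s$.} Let $P$ be a maximizer for $\varphi_s$ in $\A_\varepsilon$, and put $X'=\min(1,L/X_0)X$. Since $\ip Xz\ge\sqrt\gamma\,X_0$ for $z\in\Ha$,
\[
\E\ip{X'}z^{-d}\le v':=(1+\varepsilon)^{-d}+(L\sqrt\gamma)^{-d}.
\]
Choose $L$, depending only on $\varepsilon$, so that $v'<1$. Taking $z$ proportional to $\E X'$ and using Jensen's inequality, we find
\[
\E\ip{X'}{Y'}=(\E\ip{X'}z)^2\ge (v')^{-2/d}>1 .
\]
Also $\ip{X'}{Y'}\le\min(w,2L^2)$. Hence \eqref{K5} gives
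\[
\En_P(\varphi_s)\le\varphi_s(0)-\beta_s(v')^{-2/d}+CL^4s^{-3},\qquad \sigma(\varphi_s)\ge\varphi_s(0)-\beta_s .
\]
As $\beta_s$ is of order $s^{-2}$, all large $s$ are good.

\smallskip
\emph{Step 2: the potentials of a counterexample.} Suppose that $s+1$ is good and $s$ is not. Let $P$ be a maximizer for $\varphi_s$, so that $U\chi_s=A$. Put $k=d-2+s$, and note that $k\ge1+s$. Define
\[
\delta=\sigma(\varphi_{s+1})-\En_P(\varphi_{s+1})\ge0,\qquad \Delta=k+s-\frac1A .
\]
The second identity in \eqref{K1} gives $A-1/(k+s)>s\delta$, that is,
\begin{equation}\label{Delta}
\Delta>(k+s)\,\frac{s\delta}A\ge0 .
\end{equation}
Introduce the functions
\[
\theta=\frac sA\,U\chi_{s+1},\qquad p_0=k+s-2\theta .
\]
By \eqref{K1} and \eqref{K2},
\begin{equation}\label{pots}
U\D\chi_s=A(k+1-\theta)=\frac A2(d+p_0),\qquad U(w\D\chi_s)=A(p_0-\Delta).
\end{equation}
Thus \eqref{first} yields $\theta\ge s-1$, and clearly $\theta>0$. From \eqref{K3} and $1/A<k+s=2(k+1)-d$ we get
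\begin{equation}\label{upper}
\theta\le\theta^*:=\frac{s(k+1)}{k+2}-\frac\kappa2,\qquad\text{where}\quad\kappa=\frac{sd}{(k+2)(k+3)} .
\end{equation}
Equivalently,
\begin{equation}\label{pstar}
p_0\ge p_*+\kappa,\qquad\text{where}\quad p_*=\frac{dk}{k+2}.
\end{equation}

\smallskip
\emph{Step 3: the deficit at level $s+1$ controls the variance of $\theta$.} Let $\bar\theta=\E\theta$ and $F=(\theta/\bar\theta)^{1/d}$. Then $P^F\in\A_\varepsilon$, so $\En_{P^F}(\varphi_{s+1})\le\sigma(\varphi_{s+1})$. Convexity in $\log R$ gives
\[
R^d\varphi_{s+1}(Rw)\ge\varphi_{s+1}(w)+\chi_{s+1}(w)\log R .
\]
Therefore, by \eqref{rescale} and Taylor's formula on $(0,\theta^*]$,
\[
\frac{s\delta}A\ge\frac2d\,\E\big[\theta\log(\theta/\bar\theta)\big]\ge\frac{\Var\theta}{d\,\theta^*}.
\]
Combining this with \eqref{Delta}, \eqref{upper} and $s\le k-1$, we obtain
\begin{equation}\label{deficit}
\Delta>\frac{(2k-1)(k+2)}{d\,(k^2-1)}\,\Var\theta .
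\end{equation}

\smallskip
\emph{Step 4: two numerical bounds.} Define
\[
\tau=\frac{4(2p_*+d)}{9p_*^2}\,\Var\theta=\frac{4(3k+2)(k+2)}{9dk^2}\,\Var\theta .
\]
We claim that
\begin{equation}\label{tau}
\tau<\Delta\qquad\text{and}\qquad\tau\le\kappa .
\end{equation}
The first bound follows from \eqref{deficit}, because
\[
9k^2(2k-1)-4(3k+2)(k^2-1)=k(2k-3)(3k-4)+8>0\qquad(k>1).
\]
For the second, put $s_1=\min(s,1)$ and
\[
\ell=\theta^*-(s-1)=\frac{d\,(2k+6-s)}{2(k+2)(k+3)}<1 .
\]
The values of $\theta$ lie in $[\max(0,s-1),\theta^*]$. This interval has length at most $s_1\ell$, so $\Var\theta\le s_1^2\ell^2/4$. It follows that
\[
\frac\tau\kappa\le\frac{s_1(2k+6-s_1)^2\,(3k+2)}{36k^2(k+3)} .
\]
The right side increases with $s_1\in[0,1]$, and $s_1\le\min(1,k-1)$. We check that it is at most $1$ in two cases.
\begin{itemize}
\item For $k\ge2$, take $s_1=1$ and use $3k+2\le4k$ and $(2k+5)^2\le9k(k+3)$.
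\item For $1<k\le2$, take $s_1=k-1$ and use $(k-1)(3k+2)\le2k^2$ and $(k+7)^2\le18(k+3)$.
\end{itemize}
This proves \eqref{tau}.

\smallskip
\emph{Step 5: the second variation.} Let $p=p_0-\tau$ and $\bar p=\E p$. The function $p$ is bounded, and $p\ge p_*$ by \eqref{pstar} and \eqref{tau}. We apply \eqref{second} with $\varphi=\varphi_s$ and
\[
\eta=(\bar p/p)^{1/3}.
\]
The kernel $\D^2\varphi_s=\D\chi_s$ is positive, and
\[
\eta_X\eta_Y\ge\eta_X+\eta_Y-1-\tfrac12(\eta_X-1)^2-\tfrac12(\eta_Y-1)^2 .
\]
So by \eqref{pots} the left side of \eqref{second} is at least
\[
\E\big[(4\eta-2)\,U\D\chi_s-dA\eta^2\big]=A\,\E\big[(p+\tau)(2\eta-1)-d(\eta-1)^2\big].
\]
On the right side of \eqref{second} we use $2\eta_X\rho_X\eta_Y\rho_Y\le\eta_X^2\rho_X^2+\eta_Y^2\rho_Y^2$, followed by \eqref{pots}, \eqref{tau} and H\"older's inequality. This bounds it by
\[
A\,\E\big[\eta^2\rho^2(p_0-\Delta)\big]<A\,\E\big[\eta^2p\,\rho^2\big]\le A\,(\E\,\eta^6p^3)^{1/3}(\E\rho^3)^{2/3}\le A\bar p .
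\]
Here $\E\rho^3\le1$ because $d\ge3$. Since $\E\eta\ge1$ by Jensen's inequality, we arrive at
\begin{equation}\label{almost}
\tau<2\,\E[\bar p-p\eta]+d\,\E(\eta-1)^2 .
\end{equation}

Write $y=1/\eta$, so that $p=\bar py^3$ and $\E y^3=1$. Then
\[
\E[\bar p-p\eta]=\frac{\bar p}3\,\E\big[(y-1)^2(2y+1)\big],\qquad p-\bar p=\bar p\,(y-1)(y^2+y+1).
\]
For $y\ge1$ we have $y^2+y+1\ge2y+1\ge3$. For $y\le1$ we have $y^2+y+1\ge3y$ and $2y+1\le3$. In both cases
\[
\frac{\bar p}3(y-1)^2(2y+1)\le\frac{(p-\bar p)^2}{9\min(p,\bar p)},\qquad|\eta-1|\le\frac{|p-\bar p|}{3\min(p,\bar p)} .
\]
As $\min(p,\bar p)\ge p_*$ and $\Var p=4\Var\theta$, the right side of \eqref{almost} is at most
\[
\Big(\frac2{9p_*}+\frac d{9p_*^2}\Big)\,4\Var\theta=\tau .
\]
This contradiction shows that $s$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Let $P$ maximize $\En_P(w^{-a})$ in $\A_\varepsilon$. Since $\D w^{-a}=(d-a)w^{-a}$, inequality \eqref{second} with $\eta=1$ becomes
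\begin{equation}\label{recursion}
\En_P(w^{-a})\le\frac{c_a}{c_{a-1}}\,\E\big[\rho_X\rho_Y\,w^{1-a}\big].
\end{equation}
If $a<1$, then \eqref{frame}, H\"older's inequality and $\E\xi=0$ give
\[
\E\big[\rho_X\rho_Yw^{1-a}\big]\le(\E\rho)^{2a}\big(\E[1-\xi_X\cdot\xi_Y]\big)^{1-a}\le1 .
\]
This proves (ii).

Now let $d\ge3$. For $a<1$ the inequality in (i) follows from \eqref{K4} and Theorem \ref{phis}. For $a=1$ it follows from \eqref{recursion}, since $(\E\rho)^2\le1=c_0$. For $a>1$ take $F=\rho^{1/(d+1-a)}$. Then $\E F^d\le1$, and by \eqref{rescale}
\[
\E\big[\rho_X\rho_Yw^{1-a}\big]=\En_{P^F}(w^{-(a-1)}).
\]
So the inequality for $a-1$ implies the one for $a$.

Suppose next that $P\in\A_0$ is carried by null vectors and $\En_P(w^{-a})=c_a$. Then $P$ is a maximizer in $\A_0$, and Lemma \ref{var} applies. We first show that $\ip Xz=1$ almost everywhere for some $z\in\Ha$.

If $a\ge1$, equality must hold throughout the argument just given, and for $a>1$ the measure $P^F$ must have mass one. Hence $\E\rho^{d/(d+1-a)}=1$. Together with $\E\rho^d\le1$ this forces $\rho=1$.

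If $a<1$, then $\En_P(\varphi_s)=\sigma(\varphi_s)$ for all $s=1-a+j$. Apply \eqref{K5} to $\min(w,L)$, and let first $j$ and then $L$ tend to infinity. This gives $\E w\le1$. Since $P$ is not carried by a single ray, $\E X$ is finite and timelike. For $z\in\Ha$ proportional to $\E X$ we then have $\E\ip Xz\le1$ and $\E\ip Xz^{-d}\le1$. So again $\ip Xz=1$.

After a Lorentz transformation, $X=(1,\xi)$ with $\xi\in\Sp^n$. The condition $v(P)\le1$ reads
\[
\E(1-\zeta\cdot\xi)^{-d}\le(1-|\zeta|^2)^{-d/2}\qquad(|\zeta|<1).
\]
Expanding at $\zeta=0$ gives $M:=\E\,\xi\otimes\xi\le(d+1)^{-1}I$. The choice $\zeta=u\xi_Y/(1+u)$ gives $\E(1+uw)^{-d}\le(1+2u)^{-d/2}$. By \eqref{sigma} and \eqref{mellin} this must be an equality for all $u>0$. Therefore $w$ has the distribution $\sigma$.

In particular $\operatorname{tr}M^2=\E(1-w)^2=1/(d+1)$, while $\operatorname{tr}M=1$. So every nonzero eigenvalue of $M$ equals $1/(d+1)$. Hence $d$ is an integer and $\xi$ lies on a great sphere $\Sp^d$. Since $\xi_X\cdot\xi_Y$ has the same distribution as under the uniform measure, the addition theorem shows that every spherical harmonic of positive degree on $\Sp^d$ has mean zero. Thus $\xi$ is uniformly distributed.
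\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{low}]
For $y\in\R^n$ consider the null vector
\[
\iota(y)=\big(\tfrac12(1+|y|^2),\ y,\ \tfrac12(1-|y|^2)\big).
\]
Then $\ip{\iota(x)}{\iota(y)}=|x-y|^2/2$, and the points $z\in\Ha$ correspond bijectively to pairs $(x_0,t)$ through
\[
\ip{\iota(y)}z=\frac{t^2+|y-x_0|^2}{2t}.
\]
Let $r=d/(d-a)$ be the exponent dual to $q$. Normalize $\mu$ so that $|\Sp^d|V(\mu)=1$, and let $\int|g|^r\dd\mu=1$. Define $P$ as the image of $|g|^r\mu$ under $y\mapsto|g(y)|^{r/d}\iota(y)$. Then
\begin{gather*}
\E\ip Xz^{-d}=\int_{\{g\ne0\}}\ip{\iota(y)}z^{-d}\dd\mu(y)\le1,\\
\En_P(w^{-a})=2^a\iint\frac{|g(x)||g(y)|}{|x-y|^{2a}}\dd\mu(x)\dd\mu(y).
\end{gather*}
For $d\ge3$, Theorem \ref{cone}(i) and homogeneity now give, without the normalizations,
\begin{equation}\label{HLS}
\iint\frac{|g(x)||g(y)|}{|x-y|^{2a}}\dd\mu(x)\dd\mu(y)\le2^{-a}c_a\big(|\Sp^d|V(\mu)\big)^{2/q}\|g\|_{L^r(\mu)}^2 .
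\end{equation}

The kernel of $(-\Delta)^{-\alpha}$ is $k_\alpha|x-y|^{-2a}$, where $k_\alpha=2^{-2\alpha}\pi^{-n/2}\Gamma(a)/\Gamma(\alpha)$. We use the following standard fact on measures of finite energy \cite{La}. When the left side of \eqref{HLS} is finite, the potential $Tg=k_\alpha|\cdot|^{-2a}*(g\mu)$ belongs to $D_\alpha(\R^n)$, and
\[
\|Tg\|_{D_\alpha}^2=k_\alpha\iint\frac{\overline{g(x)}g(y)}{|x-y|^{2a}}\dd\mu(x)\dd\mu(y),\qquad (Tg,f)_{D_\alpha}=\int\overline g f\dd\mu
\]
for $f\in\mathcal S(\R^n)$. Thus the restriction map is the adjoint of $T:L^r(\mu)\to D_\alpha(\R^n)$ and has the same norm. By \eqref{sigma},
\[
k_\alpha\,2^{-a}c_a\,|\Sp^d|^{2/q}=C_{d,\alpha,n},
\]
and \eqref{mainineq} follows.

For $d=1,2$ we have $a<1$, and Theorem \ref{cone}(ii) gives the same estimate with the extra factor $1/c_{a-1}$. This is the factor stated in Theorem \ref{low}. For $d=2$ it equals $(2-a)2^{a-1}$, which is less than $1.07$. For $d=1$, the convex function $\log c_{a-1}$ of $a$ has derivative $2-3\log2<0$ at $a=1/2$. So the factor is less than $1/c_{-1/2}=\pi/\sqrt8<1.12$.

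It remains to discuss equality for $d\ge3$. By duality, $f\ne0$ gives equality in \eqref{mainineq} if and only if $f=Tg$, where $g\neq0$ has constant phase and gives equality in \eqref{HLS}. Normalize $\mu$ and $g$ as before. Theorem \ref{cone} shows that $d$ is an integer and that, for some $z\in\Ha$, we have $|g|=\ip\iota z^{a-d}$ on $\{g\ne0\}$. Hence $\int_{\{g\neq0\}}\ip\iota z^{-d}\dd\mu=1$. By the normalization of $V(\mu)$, the set $\{g=0\}$ is then $\mu$-null.

The map $y\mapsto\iota(y)/\ip{\iota(y)}z-z$ is a stereographic projection with conformal factor $\ip\iota z^{-1}$. By Theorem \ref{cone} it carries $\ip\iota z^{-d}\mu$ to the uniform measure on a great $d$-sphere. Therefore $\mu$ is a multiple of the surface measure of a plane or a sphere, and $f$ has the form \eqref{opt}.

Conversely, let $\mu$ be the surface measure of such a plane or sphere $\Sigma$, and let $z\in\Ha$. Project $z$ orthogonally onto the span of $\iota(\Sigma)$. This shows that $\ip\iota z=\lambda\ip\iota{z'}$ on $\Sigma$, where $\lambda\ge1$ and $z'\in\Ha$ lies in that span. The stereographic projection associated with $z'$ maps $\Sigma$ onto a great sphere, up to one point. Hence $V(\mu)=1$, and $g=\ip\iota z^{a-d}$ gives equality in \eqref{HLS}.
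\end{proof}

\end{document}
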